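\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Surjectivity of mod $2^n$ representations by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Galois action on the $n$-torsion of an elliptic curve $E/\Q$ gives a
representation
$$
  \bar\rho_n:\ \Gal(\bar\Q/\Q)\longrightarrow\Aut E[n]\cong\GL_2(\Z/n\Z).
$$
For a prime $l\ge5$, surjectivity passes from $\bar\rho_l$ to every
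$\bar\rho_{l^n}$, by a lemma of Serre (\cite{Ser} IV, 3.4). For smaller primes
it can be lost on the way from 3 to~9, from 2 to~4, or from 4 to~8.
Elkies \cite{Elk} described the curves where the first happens, and T.~and
V.~Dokchitser \cite{DD} dealt with the other two steps in the theorem below.

Their proof rests on computations with the subgroups of $\GL_2(\Z/4\Z)$ and
$\GL_2(\Z/8\Z)$, and on a resolvent polynomial whose coefficients are found
numerically. The later classification of 2-adic images by Rouse and
Zureick-Brown \cite{RZB} is also computational. This note gives a short proof
by hand. The point is that the $x$-coordinates of $E[4]$ generate the
splitting field of a single quartic with $\sqrt{-\Delta}$ adjoined. Part~(2),
the main case, then follows by comparing degrees, with no classification of
subgroups of $\GL_2(\Z/4\Z)$. Part~(1) is classical, and for~(3) we adapt an
argument of Greicius (\cite{Gre} \S2.3).

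\begin{theorem*}[Dokchitser--Dokchitser]
For an elliptic curve $E:y^2=x^3+ax+b$ over $\Q$, put
$\Delta=-16(4a^3+27b^2)$ and $j=-1728(4a)^3/\Delta$.
\begin{enumerate}
\item $\bar\rho_2$ is onto if and only if $x^3+ax+b$ is irreducible and
$\Delta\notin\Q^{\times2}$.
\item $\bar\rho_4$ is onto if and only if $\bar\rho_2$ is onto,
$\Delta\notin-\Q^{\times2}$, and $j$ is not of the form $-4t^3(t+8)$ with
$t\in\Q$.
\item $\bar\rho_8$ is onto if and only if $\bar\rho_4$ is onto and
$\Delta\notin\pm2\,\Q^{\times2}$.
\end{enumerate}
\end{theorem*}

\begin{proof}
Write $f(x)=x^3+ax+b=(x-e_1)(x-e_2)(x-e_3)$. As $\Aut E[2]$ is the symmetric
group on the three points $(e_i,0)$, the image of $\bar\rho_2$ is the Galois
group of $f$. The discriminant of $f$ is $\Delta/16$, so
$\sqrt\Delta\in\Q(E[2])$, and (1) is the usual test for a cubic to have
group~$S_3$.

\smallskip

(3) Both sides require $\bar\rho_4$ to be onto, so assume that it is. Then
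$\bar\rho_8$ is onto exactly when its image contains the kernel of reduction
mod~4,
$$
  \{I+4A: A\in M_2(\F_2)\}\cong(M_2(\F_2),+).
$$
For each $B\in M_2(\F_2)$ the image contains a lift of $I+2B\bmod4$, and the
square of any such lift is $I+4(B+B^2)$. The choices
$B=\mat0100,\mat0010,\mat0111$ give $B+B^2=\mat0100,\mat0010,I$, and these
span the hyperplane $\tr A=0$. Since $\det(I+4A)=1+4\tr A$, it follows that
$\bar\rho_8$ is onto if and only if $\det\bar\rho_8(\sigma)\ne1$ for some
$\sigma$ fixing $\Q(E[4])$.

The Weil pairing gives $\sigma(\zeta_n)=\zeta_n^{\det\bar\rho_n(\sigma)}$ for
a primitive $n$th root of unity $\zeta_n$ (\cite{Sil} III.8). Thus
$\sqrt{-1}\in\Q(E[4])$, and
$$
  \bar\rho_8\text{ is onto}\iff\zeta_8\notin\Q(E[4])
  \iff\sqrt2\notin\Q(E[4]).
$$
The group $\GL_2(\Z/4\Z)$ has two generators, $U=\mat1101$ and $W=\mat0110$,
because the elementary matrices $U$ and $WUW$ generate $\SL_2(\Z/4\Z)$ and
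$\det W=-1$. So $\Q(E[4])$ has at most three quadratic subfields. We already
know three, namely $\Q(\sqrt\Delta)$, $\Q(\sqrt{-1})$ and
$\Q(\sqrt{-\Delta})$: they are quadratic and distinct because
$\sqrt\Delta\notin\Q$ by (1), while $\mat100{-1}$ fixes $\sqrt\Delta$ and
moves $\sqrt{-1}$. Hence $\sqrt2\in\Q(E[4])$ if and only if
$\Delta\in\pm2\,\Q^{\times2}$.

\smallskip

(2) This time we may assume that $\bar\rho_2$ is onto; in particular $b\ne0$.
Let $F$ be the field generated by the $x$-coordinates of the non-zero points
of $E[4]$. An automorphism $\sigma$ fixes $F$ if and only if $\sigma P=\pm P$
for every $P\in E[4]$. Applying this to two basis points and their sum, we see
that it means $\bar\rho_4(\sigma)=\pm I$. So $\Gal(F/\Q)$ is the image of
$\im\bar\rho_4$ in $\GL_2(\Z/4\Z)/\{\pm I\}$, a group of order
$6\cdot16/2=48$. If it is all of this group, then $\im\bar\rho_4$ contains one
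of $\pm\mat0{-1}10$, and therefore its square $-I$. Consequently
$$
  \bar\rho_4\text{ is onto}\iff[F:\Q]=48.
$$

Let $K$ be the splitting field over $\Q$ of
$$
  q(x)=x^4-8\delta x+12a\delta,\qquad \delta=4a^3+27b^2=-\Delta/16.
$$
The lemma below shows that $\Q(E[2])\subseteq K$ and $F=K(\sqrt{-\Delta})$.
Thus $\Gal(K/\Q)$ is a subgroup of $S_4$ with $S_3$ as a quotient, and
$$
  [F:\Q]=48\iff\Gal(K/\Q)=S_4\ \text{ and }\ \sqrt{-\Delta}\notin K.
$$

If $q$ has a rational root, its group is not $S_4$. Suppose it has none. As
3 divides $[K:\Q]$, it is not a product of two quadratics either. So it is
irreducible, 12 divides $[K:\Q]$, and its group is $A_4$ or $S_4$. Only the
latter has $S_3$ as a quotient, so $\Gal(K/\Q)=S_4$. Then $\Q(\sqrt\Delta)$ is
the unique quadratic subfield of $K$, and as $-1$ is not a rational square,
$\sqrt{-\Delta}$ lies in $K$ only if it lies in $\Q$. Altogether,
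$$
  \bar\rho_4\text{ is onto}\iff
  q\text{ has no rational root and }\Delta\notin-\Q^{\times2}.
$$

Finally, $q$ has a rational root if and only if $j=-4t^3(t+8)$ for some
$t\in\Q$. When $a=0$ both statements are true, with $x=t=0$. When $a\ne0$
neither $x=0$ nor $t=0$ is a solution, and since $j=6912a^3/\delta$ we have
\[
  q\Bigl(-\frac{12a}{t}\Bigr)=\frac{3a\delta}{t^4}\bigl(j+4t^3(t+8)\bigr).
  \qedhere
\]
\end{proof}

\begin{lemma*}
Suppose $b\ne0$, and let $F$ and $K$ be as above. Then $\Q(E[2])\subseteq K$
and $F=K(\sqrt{-\Delta})$.
\end{lemma*}

\begin{proof}
Put $d_i=f'(e_i)=3e_i^2+a$. If $2P=(e_i,0)$, the tangent at $P$ passes through
$(e_i,0)$. So it has the form $y=m(x-e_i)$, and
$$
  f(x)-m^2(x-e_i)^2=(x-e_i)(x-x(P))^2.
$$
Differentiating at $e_i$ gives $(x(P)-e_i)^2=d_i$. The four such points $P$
have two distinct $x$-coordinates, which must therefore be $e_i\pm r_i$ with
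$r_i^2=d_i$. Hence $F=\Q(e_1,e_2,e_3,r_1,r_2,r_3)$.

Let $w=(e_1-e_2)(e_2-e_3)(e_3-e_1)$, so that $w^2=-\delta$. We have
$d_1=(e_1-e_2)(e_1-e_3)$ and $d_1d_2=w(e_1-e_2)$, and likewise after permuting
the indices cyclically. Together with $\sum e_i^2=-2a$, this gives
$$
  d_1+d_2+d_3=-3a,\qquad d_1d_2+d_2d_3+d_3d_1=0,\qquad d_1d_2d_3=\delta.
$$
In terms of $s_1=r_2r_3$, $s_2=r_3r_1$ and $s_3=r_1r_2$, these read
$$
  s_1^2s_2^2+s_2^2s_3^2+s_3^2s_1^2=-3a\delta,\qquad
  s_1^2+s_2^2+s_3^2=0,\qquad s_1s_2s_3=\delta.
$$
The roots of $q$ are now the four numbers $s_1\pm(s_2+s_3)$ and
$-s_1\pm(s_2-s_3)$. Indeed, using $s_2^2+s_3^2=-s_1^2$,
\begin{align*}
  &\bigl((x-s_1)^2-(s_2+s_3)^2\bigr)\bigl((x+s_1)^2-(s_2-s_3)^2\bigr)\\
  &\qquad=(x^2+2s_1^2)^2-4(s_1x+s_2s_3)^2\\
  &\qquad=x^4-8s_1s_2s_3\,x-4(s_1^2s_2^2+s_2^2s_3^2+s_3^2s_1^2)=q(x).
\end{align*}
Each $2s_i$ is a sum of two of these roots, so $K=\Q(s_1,s_2,s_3)$.

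This field contains $d_i=\delta/s_i^2$, hence $e_i^2$, and hence $e_i$ itself,
because $e_i(e_i^2+a)=-b\ne0$. So $\Q(E[2])\subseteq K$ and
$F=K(r_1,r_2,r_3)$. As $r_i=r_1r_2r_3/s_i$ and
$(r_1r_2r_3)^2=\delta=-\Delta/16$, we conclude that $F=K(\sqrt{-\Delta})$.
\end{proof}

\begin{remark*}
The proof works over any field $k$ of characteristic other than 2 and~3. The
only further property of $\Q$ that it uses is that $-1$ and $\pm2$ are not
squares. So the theorem holds over $k$ once the condition
$-1\notin k^{\times2}$ is added to (2), and $2,-2\notin k^{\times2}$ to~(3).
\end{remark*}

\subsection*{Acknowledgements}
The contribution of this note is the degree count in (2), together with the
direct proof of the lemma on which it rests. The ingredients are known.
The formula $e_i\pm\sqrt{f'(e_i)}$ is classical (see e.g.\ \cite{BP} \S6), and
writing the roots of a quartic as signed sums of three square roots is Euler's
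method. The resolvent of \cite{DD} equals $q(a-x)$, and the passage from it to
$j$ is theirs. As I recall it, the same quartic, in the form
$16\,q(-x/2)=x^4-4\Delta x-12a\Delta$, appears earlier in Adelmann's
description of the subfields of $\Q(E[4])$ \cite{Ade}.

In (3), taking powers to go up one level is the device of \cite{Ser}, and its
use to obtain the trace zero matrices mod~8 is in \cite{Gre}. Greicius
concludes by quoting Lang and Trotter's determination of the commutator
subgroup of $\GL_2(\Z_2)$, for which we have substituted the count of
quadratic subfields.

\begin{thebibliography}{9}

\bibitem{Ade}
C. Adelmann, \emph{The decomposition of primes in torsion point fields},
Lecture Notes in Math. 1761, Springer, 2001.

\bibitem{BP}
A. Bandini, L. Paladino, \emph{Fields generated by torsion points of elliptic
curves}, arXiv:1403.2572.

\bibitem{DD}
T. Dokchitser, V. Dokchitser, \emph{Surjectivity of mod $2^n$ representations
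of elliptic curves}, Math. Z. 272 (2012), 961--964; arXiv:1104.5031.

\bibitem{Elk}
N. D. Elkies, \emph{Elliptic curves with 3-adic Galois representation
surjective mod 3 but not mod 9}, preprint, 2006.

\bibitem{Gre}
A. Greicius, \emph{Elliptic curves with surjective adelic Galois
representations}, Experiment. Math. 19 (2010), 495--507; arXiv:0901.2513.

\bibitem{RZB}
J. Rouse, D. Zureick-Brown, \emph{Elliptic curves over $\Q$ and 2-adic images
of Galois}, Res. Number Theory 1 (2015); arXiv:1402.5997.

\bibitem{Ser}
J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves},
Benjamin, 1968.

\bibitem{Sil}
J. H. Silverman, \emph{The arithmetic of elliptic curves}, Graduate Texts in
Math. 106, Springer, 1986.

\end{thebibliography}

\end{document}
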